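\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\W}{\Omega}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of boundary regularity in the one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang-Lara and Savin proved that the free boundary of the one-phase Bernoulli problem is $C^{1,1/2}$ where it meets the fixed boundary. We give a simpler proof. At each scale the maximum principle compares the solution with an exact solution of the Signorini problem, and one iteration gives the optimal exponent.
\end{abstract}

\maketitle

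\section{Introduction}

Let $\W\subset\R^n$, $n\ge2$, be a domain and let $Z$ be a relatively open part of $\p\W$. To a continuous function $u\geq0$ on $\overline\W$ which vanishes on $Z$ we associate the sets
\[
\W^+=\{u>0\}\cap\W,\qquad F=\p\W^+\cap\W,\qquad \Lambda=\p\W^+\cap Z .
\]
The \emph{free boundary} $F$ and the \emph{contact set} $\Lambda$ together form, near $Z$, the extended free boundary $\bar F=\p\W^+\cap\{u=0\}$. We are concerned with the Bernoulli problem
\begin{equation}\label{P}
\begin{cases}
\Delta u=0&\text{in }\W^+,\\
u=0&\text{on }Z,\\
|Du|=Q&\text{on }F,\\
|Du|\ge Q&\text{on }\Lambda,
\end{cases}
\end{equation}
in which $Z$ is an obstacle for $\bar F$. Our purpose is to give a new proof of the following theorem of Chang-Lara and Savin \cite{CS}.

\begin{theorem}\label{main}
Let $Z\subset\p\W$ be a $C^{1,\alpha}$ boundary portion with $\alpha>1/2$, and let $Q\in C^{0,1}(\overline\W)$, $Q>0$. If $u$ is a viscosity solution of \eqref{P}, then $\bar F$ is a $C^{1,1/2}$ hypersurface in a neighborhood of every $x_0\in\Lambda$.
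\end{theorem}

The idea is as follows. Suppose that $\W=\{x_n>0\}$, $Q\equiv1$, and $F$ leaves $Z$ at the origin. As observed in \cite{CS}, if $u=x_n-\e w$ then $w$ almost solves the Signorini problem
\begin{equation}\label{SP}
\Delta h=0\ \text{ in }\{x_n>0\},\qquad h\ge0,\quad \p_nh\le0,\quad h\,\p_nh=0\ \text{ on }\{x_n=0\}.
\end{equation}
We have to bound the rescalings $w_k(x)=\rho^{-3k/2}w(\rho^kx)$, where $\rho<1$ is fixed. If $h$ solves \eqref{SP} and $h(0)=|Dh(0)|=0$, this rescaling does not increase the $L^2$ norm of $h$. We show that $w_k$ is within $C\e_k^\sigma$ of such an $h$, where $\e_k=\e\rho^{k/2}$ and $\sigma>0$. Hence
\[
\|w_{k+1}\|_{L^2}\le\|w_k\|_{L^2}+C\e_k^\sigma ,
\]
and the errors are summable. To find $h$ we solve \eqref{SP} with the boundary values of $w_k$ and use the solution as a barrier. We then add $tx_n$ to the boundary values, and choose $t$ by the intermediate value theorem so that $h(0)=|Dh(0)|=0$.

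\subsection{Earlier work and outline of the paper}

The interior regularity of flat free boundaries goes back to Alt and Caffarelli \cite{AltC}, and the viscosity proof by linearization is due to De Silva \cite{D}. For \eqref{SP}, the $C^{1,1/2}$ estimate is due to Athanasopoulos and Caffarelli \cite{AC}, and Almgren's frequency formula was established by Athanasopoulos, Caffarelli and Salsa \cite{ACS}.

The proof of Theorem \ref{main} in \cite{CS} has two stages. The first flattens $Z$, adapts De Silva's Harnack inequality to the obstacle, and obtains $C^{1,\beta}$ regularity for $\beta<1/2$ by compactness; see also \cite{FV}. The second proves that a truncated frequency is almost monotone on the $C^{1,\beta}$ domain $\W^+$, and identifies its limit by a blowup. After the first stage one can also pass to a nonlinear thin obstacle problem by a hodograph transform \cite{DSV,FSV}. For perturbed thin obstacle problems the exponent $1/2$ has been reached through modified frequency functions \cite{G,AAS}, or through Andersson's linearization method and an epiperimetric inequality \cite{And,RS}.

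The present proof needs neither of the two stages. It uses no Harnack inequality for the constrained problem, no intermediate regularity of $\bar F$, and no monotonicity formula for $u$. Besides textbook elliptic theory and the solvability of \eqref{SP}, we quote three results, all of which are also used in \cite{CS}: the $C^{1,1/2}$ estimate and the frequency formula for the model problem \eqref{SP}, and the interior regularity of flat free boundaries. The last one enters only at the end, in balls which contain no contact points.

Section \ref{sec:prelim} collects known material. Lemma \ref{flat} is a version of Caffarelli's lemma on linear behavior \cite[Chapter 11]{CaSa}, and Lemma \ref{barrier} is a quantitative form of \cite[Lemma 3.1]{CS}; we prove both. Section \ref{sec:approx} contains the approximation result, which to our knowledge is new. Approximation at a power rate by a solution with the same boundary values is familiar from Caffarelli's perturbation theory \cite[Chapter 7]{CC}, and our treatment of the edge of the domain is the classical device of Phragm\'en and Lindel\"of. Section \ref{sec:opt} contains the iteration and the standard passage from a growth estimate to Theorem \ref{main}.

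\section{Preliminaries}\label{sec:prelim}

We may assume $\alpha<1$. Constants that depend only on $n$ and $\alpha$ are called universal and are denoted by $c,C$. We write $x=(x',x_n)$, $K_r=[-r,r]^n$ and $B_r^+=B_r\cap\{x_n>0\}$, and $B_r'$ is a ball in $\R^{n-1}$. We extend $u$ by zero across $Z$, and $Q$ as a Lipschitz function.

A viscosity solution of \eqref{P} in the sense of \cite{CS} is continuous, nonnegative, harmonic in $\W^+$ and zero on $Z$. Of the conditions on the gradient we use only the following. Let $\varphi$ be $C^1$ near $x$, with $\varphi(x)=0$.
\begin{itemize}
\item[(V1)] If $x\in F$, $\varphi$ is subharmonic and $\varphi^+\le u$ near $x$, then $|D\varphi(x)|\le Q(x)$.
\item[(V2)] If $x\in F$, $\varphi$ is superharmonic and $\varphi^+\ge u$ near $x$, then $|D\varphi(x)|\ge Q(x)$.
\item[(V3)] If $x\in\Lambda$ and $\varphi\ge u$ in $\overline\W$ near $x$, then $|D\varphi(x)|\ge Q(x)$.
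\end{itemize}

\subsection{Flatness at contact points}

We do not flatten $Z$. The role of $x_n$ is played by a $C^{1,\alpha}$ function $d$ such that, locally,
\begin{equation}\label{d}
\W=\{d>0\},\qquad Z=\{d=0\},\qquad \Delta d=0\ \text{ in }\W,\qquad d(0)=0 .
\end{equation}
A dilation replaces $u,d,Q$ by $u(rx)/r$, $d(rx)/r$, $Q(rx)$, and preserves \eqref{P} and \eqref{d}.

\begin{lemma}\label{flat}
Let $0\in\Lambda$, and let $e_n$ be the inner normal to $Z$ at $0$. Near $0$ there is a function $d$ as in \eqref{d} with $Dd(0)=e_n$. Moreover, $u=\gamma x_n^++o(|x|)$ for some $\gamma\ge Q(0)$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $u$, $Q$ and $Z$. The function $u$ is subharmonic in $\W$. Its harmonic replacement in the part of $\W$ inside a small cylinder around $0$ lies above $u$, and is $C^{1,\alpha}$ up to $Z$ \cite[Section 8.11]{GT}. Extend the replacement across $Z$ in $C^{1,\alpha}$. By (V3) its gradient at $0$ is not zero, so a positive multiple of it is the required $d$, and $u\le Cd$ in $\W$ near $0$.

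Next, $u$ is Lipschitz near $0$. Let $x\in\W^+$, let $y$ be a closest point of $\p\W^+$, and put $\ell=|x-y|$. If $y\in Z$, then $u(x)\le Cd(x)\le C\ell$. If $y\in F$, then $u\ge cu(x)$ in $B_{\ell/2}(x)$ by the classical Harnack inequality. So in $B_\ell(x)\setminus B_{\ell/2}(x)$, $u$ lies above the radial harmonic function with boundary values $cu(x)$ and $0$, and (V1) gives $u(x)\le C\ell$ again. In both cases $|Du(x)|\le Cu(x)/\ell\le C$.

Let $\gamma(r)=\sup_{\W\cap B_r}u/d$. By (V3), $\gamma(r)$ decreases to some $\gamma\ge Q(0)$ as $r\downarrow0$. Consider dilations $u_k,d_k,\W_k$ by factors $r_k\to0$ such that $u_k\to u_\infty$ locally uniformly. Then $0\le u_\infty\le\gamma x_n^+$, and it suffices to show that $u_\infty=\gamma x_n^+$. If not, for some $R>1$ and all large $k$ the function
\[
v_k=\gamma(2Rr_k)\,d_k-u_k,
\]
which is nonnegative and superharmonic in $\W_k\cap B_{2R}$, exceeds a fixed positive constant on a fixed ball compactly contained in $B_R^+$. Hopf's lemma gives $v_k\ge cd_k$ in $\W_k\cap B_1$, and $c>0$ does not depend on $k$ because $\W_k$ converges locally in $C^{1,\alpha}$ to a half-space. Thus $\gamma(r_k)\le\gamma(2Rr_k)-c$, which is absurd as $k\to\infty$.
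\end{proof}

We will use the viscosity conditions in the following form, for $\varphi$ of class $C^1$ near $x$.
\begin{itemize}
\item[(a)] If $x\in\W$, $u(x)=0$, $\varphi$ is subharmonic and $\varphi-u$ has a local maximum at $x$, then $|D\varphi(x)|\le Q(x)$.
\item[(b)] If $x\in F\cup\Lambda$, $\varphi$ is harmonic in $\W$ and the restriction of $u-\varphi$ to $\overline{\W^+}$ has a local maximum at $x$, then $|D\varphi(x)|\ge Q(x)$.
\end{itemize}
For $x\in F$ these are (V1) and (V2) applied to $\varphi-\varphi(x)$. If $x\notin F$ in (a), then $u\equiv0$ near $x$ and $D\varphi(x)=0$. If $x\in\Lambda$ in (b), apply Lemma \ref{flat} at $x$ along the inner normal.

The next lemma says that a slope larger than $Q$ forces $\bar F$ to coincide with $Z$.

\begin{lemma}\label{barrier}
Assume that \eqref{d} holds and $|Dd-e_n|+|Q-1|\le\delta\le 1/(4n)$ in $K_r$. If
\[
u\ge(1+\mu)d-\theta r\quad\text{in }\overline\W\cap K_r,\qquad\text{where }\theta\geq0,\quad \mu>32n(\theta+\delta),
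\]
then $u>0$ in $\W\cap K_{r/2}$.
\end{lemma}

\begin{proof}
We may take $r=1$, so that $|d-x_n|\le1/4$. Fix $p\in\W\cap K_{1/2}$ and let
\[
\varphi=\Big(1+\frac\mu2\Big)d+\frac{\mu}{8n}\big(nd^2-|x'-p'|^2\big).
\]
In $\W\cap K_1$ this function is subharmonic, since $n|Dd|^2\ge n-1$, and
\[
\p_n\varphi\ge\Big(1+\frac\mu2\Big)(1-\delta)>Q,\qquad u-\varphi\ge\frac\mu4d+\frac{\mu}{8n}|x'-p'|^2-\theta .
\]
So $\varphi\le u$ on $\overline\W\cap\p K_1$, and also $\varphi\le0=u$ on $Z$. A positive maximum of $\varphi-u$ over $\overline\W\cap K_1$ would therefore be attained at an interior point where $u=0$, contrary to (a). Hence $u(p)\ge\varphi(p)>0$.
\end{proof}

\subsection{The Signorini problem}

Let
\[
K^+=K_1\cap\{x_n\ge0\},\qquad T=(-1,1)^{n-1}\times\{0\},\qquad \Sigma=\p K^+\setminus T.
\]
A \emph{Signorini solution} is a function $h\in C(K^+)$ which is harmonic in the interior, is $C^1$ up to $T$, and satisfies the boundary conditions of \eqref{SP} on $T$. We extend it evenly to $K_1$; derivatives on $T$ are taken from above. We need three classical facts \cite{AC,ACS}; see also \cite[Chapter 9]{PSU} and \cite{FR}.
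\begin{itemize}
\item[(S1)] Every continuous function on $\Sigma$ which vanishes on $\Sigma\cap\{x_n=0\}$ is the restriction of a Signorini solution.
\item[(S2)] If $x\in T$ and $B_r(x)\subset K_1$, then in $B^+_{r/2}(x)$
\[
|h|+r|Dh|+r^{3/2}[Dh]_{C^{1/2}}\le Cr^{-n/2}\|h\|_{L^2(B_r^+(x))}.
\]
\item[(S3)] If $h\not\equiv0$ and $H(r)=r^{1-n}\int_{\p B_r}h^2$, then $rH'(r)/H(r)$ is nondecreasing in $(0,1)$.
\end{itemize}

We record two consequences, writing $\|\cdot\|$ from now on for the norm of $L^2(B_{1/2}^+)$. First,
\begin{equation}\label{mono}
h(0)=|Dh(0)|=0\qquad\Rightarrow\qquad \|\rho^{-3/2}h(\rho\,\cdot)\|\le\|h\|\quad\text{for }0<\rho\le1 .
\end{equation}
Indeed, $\log(H(r)/r^3)$ is a convex function of $\log r$ by (S3), and is bounded above as $r\to0$ by (S2). So it is nondecreasing, and we integrate $\rho^{-3}H(\rho r)\le H(r)$ against $r^{n-1}dr$.

Second, for Signorini solutions $h_1,h_2$ and constants $t,a\ge0$,
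\begin{equation}\label{comp}
h_1+tx_n\le h_2+a\ \text{ on }\Sigma\qquad\Rightarrow\qquad h_1+tx_n\le h_2+a\ \text{ in }K^+ .
\end{equation}
Indeed, a positive maximum of $h_1+tx_n-h_2-a$ would be attained on $T$, at a point where $h_1>0$. There its $x_n$-derivative is $t-\p_nh_2\ge t$, which is impossible if $t>0$. The case $t=0$ follows by applying this with $a+t$ in place of $a$ and letting $t\downarrow0$.

\subsection{Flat free boundaries in the interior}

We use the interior theory \cite{AltC,D,DFS} in the following form; compare \cite[Section 2.3]{CS}.

\begin{theorem}\label{interior}
Let $u\geq0$ be a viscosity solution in $B_1$ of $\Delta u=0$ in $\{u>0\}$, $|Du|=Q$ on $\p\{u>0\}$. Suppose that, for some $\e\le\bar\e(n)$,
\[
(x_n-\e)^+\le u\le(x_n+\e)^+\ \text{ in }B_1,\qquad\|Q-1\|_{C^{0,1}(B_1)}\le\e^2 .
\]
Then in $B_{1/2}$ the set $\p\{u>0\}$ is a graph $\{x_n=f(x')\}$ with $\|f\|_{C^{1,1/2}(B'_{1/2})}\le C\e$.
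\end{theorem}

This form is obtained by iterating the improvement of flatness \cite[Lemma 4.1]{D}, whose proof (Step 3) bounds the new flatness in $B_r$ by $C(r^2\e+r\e^2)\le r^{3/2}\e$.

\section{Approximation by Signorini solutions}\label{sec:approx}

In this section $u$ solves \eqref{P}, \eqref{d} holds in a neighborhood of $K_1$, and
\begin{equation}\label{H}\tag{$H_\e$}
|Dd-e_n|+|Q-1|\le\e^{2\alpha},\qquad |u-d^+|\le\e\qquad\text{in }K_1,
\end{equation}
where $\e>0$ is smaller than a universal constant. We set
\[
w=\frac{d^+-u}{\e},\qquad \eta=\e^{(2\alpha-1)/10},\qquad\text{so that}\quad \e^{2\alpha}=\e\eta^{10},\quad \e\le\eta^{10}.
\]
The function $w$ is continuous in $K_1$, $|w|\le1$, and $w=0$ outside $\W$. Since $|d-x_n|<\e$, we have in $K_1$
\begin{equation}\label{strip}
x_n>-\e\ \text{ on }\overline\W,\qquad\qquad x_n<2\e\ \text{ and }\ w\ge0\ \text{ on }\{u=0\}.
\end{equation}

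\begin{proposition}\label{approx}
If $0\in\Lambda$ and $\dist(0,F)\le\e^{1/2}$, there is a Signorini solution $h$ with $h(0)=|Dh(0)|=0$ such that
\[
\|w-h\|\le C\eta^{1/3},\qquad\qquad |w|\le|h|+C\eta^{1/3}\ \text{ in }K_{1/2}.
\]
\end{proposition}

The proof rests on two lemmas. The first gives an approximation with no condition at the origin.

\begin{lemma}\label{compare}
There is a Signorini solution $h$ with $|h|\le1$ such that
\[
w\le h+C\eta\ \text{ in }\overline\W\cap K_{1/2},\qquad\qquad w\ge h-C\eta\ \text{ in }\overline{\W^+}\cap K_{1/2}.
\]
\end{lemma}

\begin{proof}
Translate $\W,u,d,Q,w$ by $\e e_n$, keeping their names. By \eqref{strip}, in $K^+$ we now have $x_n>0$ on $\overline\W$ and $x_n<3\e$ on $\{u=0\}$. In particular $w=0$ on $\{x_n=0\}$. Let $h$ be the Signorini solution with $h=w$ on $\Sigma$. By \eqref{comp}, $|h|\le1$.

The estimates for $Dh$ degenerate at the edge $\Sigma\cap\{x_n=0\}$, so we add to $h$ a harmonic function which is large there. Let $\zeta$ run over the $2(n-1)$ complex numbers $1\pm x_j+\mathrm i x_n$, $j<n$, and put
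\[
\psi=2-x_n+\sum_\zeta\operatorname{Re}\zeta^{-1/2},\qquad b_\pm=h\pm\eta\psi .
\]
Then $\psi$ is harmonic in the interior of $K^+$ and $\p_n\psi=-1$ on $T$. Since $\operatorname{Re}\zeta\ge0$, we also have $\psi\ge1+\frac12\sum|\zeta|^{-1/2}$. We claim that
\begin{equation}\label{claim}
w\le b_+\ \text{ in }\overline\W\cap K^+,\qquad\qquad w\ge b_-\ \text{ in }\overline{\W^+}\cap K^+ .
\end{equation}
The lemma follows by undoing the translation, because $\psi+|Dh|\le C$ in $K^+\cap K_{3/4}$.

Suppose that one of the inequalities in \eqref{claim} fails, so that $\pm(w-b_\pm)$ has a positive maximum over the corresponding compact set. This function is negative on $\Sigma$ and harmonic in $\W^+$. Hence the maximum is attained at an interior point $x$ of $K^+$ where $u(x)=0$. At this point $0<x_n<3\e$ and $\eta\psi(x)\le2$. The latter gives $|\zeta|\ge\eta^2/16$ for every $\zeta$, so the point $\bar x=(x',0)$ is at distance at least $c\eta^2$ from $\Sigma$. By (S2) and the formula for $\psi$, on the segment from $\bar x$ to $x$ we have
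\[
|Dh|+\eta|D\psi|\le C\eta^{-2},\qquad [Dh]_{C^{1/2}}\le C\eta^{-3},\qquad \eta|D^2\psi|\le C\eta^{-4}.
\]
The segment has length at most $3\eta^{10}$, and therefore
\[
h(x)=h(\bar x)+O(\eta^2),\qquad \p_nb_\pm(x)=\p_nh(\bar x)\mp\eta+O(\eta^2).
\]
The test function $\varphi=d-\e b_\pm$ is harmonic in $\W$, and $\varphi-u=\e(w-b_\pm)$ in $\overline\W$. By \eqref{H}, at the point $x$ we have $|D\varphi|-Q=-\e\p_nb_\pm+O(\e^2\eta^{-4}+\e\eta^{10})$, that is,
\begin{equation}\label{grad}
|D\varphi(x)|-Q(x)=\e\big(-\p_nh(\bar x)\pm\eta+O(\eta^2)\big).
\end{equation}

With the upper sign, $w(x)>h(x)+\eta>0$ because $h(\bar x)\ge0$, and so $x\in\W$. Since $\p_nh(\bar x)\le0$, the quantity \eqref{grad} is positive. This contradicts (a).

With the lower sign, $x\in F\cup\Lambda$ and $h(x)>w(x)+\eta\ge\eta$. So $h(\bar x)>0$, hence $\p_nh(\bar x)=0$, and \eqref{grad} is negative. This contradicts (b).
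\end{proof}

The second lemma concerns the Signorini problem alone.

\begin{lemma}\label{tune}
Let $h$ be a Signorini solution with $|h|\le1$ and $h=0$ on $\Sigma\cap\{x_n=0\}$. Suppose that $h(0)\le\tau^3$ and $|\p_nh(0)|\le\tau$, where $0<\tau\le c$. Then there is a Signorini solution $\tilde h$ with $\tilde h(0)=|D\tilde h(0)|=0$ and $|\tilde h-h|\le C\tau$.
\end{lemma}

\begin{proof}
For $|t|\le1$ let $h_t$ be the Signorini solution equal to $h+tx_n$ on $\Sigma$. By \eqref{comp},
\[
|h_t-h_{t'}|\le|t-t'|,\qquad\text{and}\qquad h_{-t}+tx_n\le h\le h_t-tx_n\ \text{ in }K^+\text{ for }t\ge0 .
\]
Together with (S2), the first inequality shows that
\[
m(t)=h_t(0)+\tau^2\p_nh_t(0)
\]
is continuous. Also $m(t)=h_t(\tau^2e_n)+O(\tau^3)$ by (S2), and $m(0)=O(\tau^3)$ by hypothesis. So the other two inequalities, evaluated at $\tau^2e_n$, give
\[
m(t)\ge t\tau^2-C\tau^3,\qquad m(-t)\le-t\tau^2+C\tau^3\qquad\text{for }t\ge0 .
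\]
Hence $m(t)=0$ for some $|t|\le C\tau$. The two terms of $m(t)$ have zero product, so both vanish. The tangential derivatives of $h_t$ vanish at $0$ as well, since $h_t\ge0$ on $T$. Take $\tilde h=h_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $h$ be the solution constructed in Lemma \ref{compare}. Since $0\in\overline{\W^+}$ and $w(0)=0$, we have $h(0)\le C\eta$. We show that $\mu=-\p_nh(0)\in[0,C]$ satisfies $\mu\le C\eta^{1/3}$.

If $\mu>0$, then $h$ and its tangential derivatives vanish at $0$. With $s=\eta^{2/3}$, (S2) gives $h\le-\mu|x_n|+C\eta$ in $K_s$. By Lemma \ref{compare} and $|d-x_n|<\e$,
\[
u=d-\e w\ge(1+\e\mu)d-C\e\eta^{1/3}s\qquad\text{in }\overline\W\cap K_s .
\]
But $F$ meets $K_{s/2}$, because $\e^{1/2}\le\eta^5<s/2$. So Lemma \ref{barrier} forces $\e\mu\le C(\e\eta^{1/3}+\e\eta^{10})$, as desired.

Now apply Lemma \ref{tune} with $\tau=C\eta^{1/3}$. In $\overline{\W^+}\cap K_{1/2}$ we get $|w-\tilde h|\le C\eta^{1/3}$. In the rest of $\overline\W\cap K_{1/2}$ we get $0\le w\le\tilde h+C\eta^{1/3}$, and outside $\W$ we have $w=0$. Finally, $B_{1/2}^+\setminus\W^+$ has measure at most $C\e$ by \eqref{strip}, so it contributes at most $C\e^{1/2}$ to $\|w-\tilde h\|$. Thus $\tilde h$ has the required properties.
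\end{proof}

\section{Optimal regularity}\label{sec:opt}

We now iterate Proposition \ref{approx} for as long as $F$ stays close to the origin.

\begin{proposition}\label{growth}
There is a universal $\e_0\in(0,1)$ with the following property. Let $u$ solve \eqref{P} with $0\in\Lambda$, let \eqref{d} hold in a neighborhood of $K_1$, and suppose that
\[
|u-d^+|\le\e_0^2\ \text{ in }K_1,\qquad |Dd-e_n|+|Q-1|\le\e_0^2r^\alpha\ \text{ in }K_r\ \text{ for all }r\le1 .
\]
Then $|u-d^+|\le r^{3/2}$ in $K_r$ for every $r\in(0,1]$ such that $\dist(0,F)\le\e_0r^{5/4}$.
\end{proposition}

\begin{proof}
Let $\rho=1/(4n)$, $\sigma=(2\alpha-1)/30$, and
\[
\e_k=\e_0\rho^{k/2},\qquad w_k(x)=\frac{(d^+-u)(\rho^kx)}{\e_k\rho^k},\qquad\text{so that}\quad w_{k+1}=\rho^{-3/2}w_k(\rho\,\cdot).
\]
Given $r$ as in the statement, choose $N$ with $\rho^{N+1}<r\le\rho^N$. We prove by induction that $|w_k|\le1$ in $K_1$ for $k\le N$. For $k=N$ this gives the result, provided $\e_0\le\rho^{3/2}$.

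To start, $|w_0|\le\e_0$. Suppose that the bound holds for $w_0,\dots,w_k$, with $k<N$. The dilation of $u$ by $\rho^k$ satisfies $(H_{\e_k})$, because $\e_0^2\rho^{k\alpha}\le\e_k^{2\alpha}$. Its free boundary is within distance $\e_0\rho^{k/4}\le\e_k^{1/2}$ of the origin. Let $h$ be given by Proposition \ref{approx}. By \eqref{mono},
\[
\|w_{k+1}\|\le\|\rho^{-3/2}h(\rho\,\cdot)\|+C\e_k^\sigma\le\|h\|+C\e_k^\sigma\le\|w_k\|+C\e_k^\sigma .
\]
The same inequality holds at the earlier steps, so $\|w_k\|\le\|w_0\|+C\sum_j\e_j^\sigma\le C\e_0^\sigma$. Since $K_\rho\subset B_{1/4}$, Proposition \ref{approx} and (S2) now give
\[
\sup_{K_1}|w_{k+1}|\le C\sup_{B_{1/4}}|h|+C\e_k^\sigma\le C\|h\|+C\e_k^\sigma\le C\e_0^\sigma .
\]
This is at most $1$ if $\e_0$ is small.
\end{proof}

It remains to combine this estimate with the interior theory.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $x_0=0$, that $e_n$ is the inner normal there, and, dividing $u$ and $Q$ by $Q(0)$, that $Q(0)=1$. Let $d$ and $\gamma\ge1$ be given by Lemma \ref{flat}. After a dilation, the norms
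\[
\|u-\gamma d^+\|_{L^\infty(B_{2n})},\qquad\|Dd-e_n\|_{C^{\alpha}(B_{2n})},\qquad\|Q-1\|_{C^{0,1}(B_{2n})}
\]
are as small as we wish, and $Z$ is locally a graph $\{x_n=g(x')\}$ with small $C^{1,\alpha}$ norm. If $\gamma>1$, Lemma \ref{barrier} shows that $\bar F=Z$ near $0$, and we are done.

Let $\gamma=1$. At each $z\in\Lambda\cap B_1$ we can apply Proposition \ref{growth} to $u/Q(z)$, $Q/Q(z)$ and $d/|Dd(z)|$, in coordinates centered at $z$ whose last axis is the inner normal $\nu_z$. We obtain
\begin{equation}\label{est}
\left|\frac{u}{Q(z)}-\frac{d^+}{|Dd(z)|}\right|\le r^{3/2}\ \text{ in }B_r(z)\qquad\text{if }r\le1\text{ and }\dist(z,F)\le\e_0r^{5/4}.
\end{equation}
We describe $\bar F$ in the cylinder $U=B'_{c_0}\times(-c_0,c_0)$, with $c_0$ small and universal. Let $A$ be the set of $x'$ such that $|x'|\le1/2$ and $(x',g(x'))\in\Lambda$. It is compact and contains $0$.

\emph{Over $A$, the set $\bar F\cap U$ coincides with $Z$.} Otherwise some $y\in F\cap U$ lies vertically above some $z\in\Lambda$. Using \eqref{est} with $\e_0r^{5/4}=|y-z|$, and $u(y)=0$, we get
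\[
0<|y-z|\le2d(y)\le C|y-z|^{6/5},
\]
which is impossible for small $c_0$.

\emph{Away from $A$, the set $\bar F\cap U$ is a graph.} Let $p'\in B'_{c_0}\setminus A$, let $z'$ be a closest point of $A$, and put $r=|p'-z'|\le c_0$. Let $p,z$ be the points of $Z$ over $p',z'$. Then $\dist(z,F)=0$; otherwise $\W^+$ would coincide with $\W$ near $z$, and $z'$ would be interior to $A$. So \eqref{est} holds at $z$ for all radii up to $1$.

If $y\in\bar F\cap U$ and $|y'-p'|<r/4$, it follows that the height $t=y_n-g(y')\in[0,2c_0]$ satisfies $t\le C|y-z|^{3/2}\le C(r+t)^{3/2}$. Hence $t\le Cr^{3/2}$ and $y\in B_{r/2}(p)$.

The ball $B_r(p)$ does not meet $\Lambda$, so $u$, extended by zero, solves the interior problem there. In this ball
\[
\frac{d(x)}{|Dd(z)|}=(x-p)\cdot\nu_z+O(r^{1+\alpha}),\qquad \frac{Q(x)}{Q(z)}=1+O(r).
\]
By \eqref{est}, and since $u=0$ where $d\le0$, the function $u(p+rx)/(rQ(z))$ satisfies the hypotheses of Theorem \ref{interior} in the direction $\nu_z$, with $\e=Cr^{1/2}$. Thus $\bar F\cap B_{r/2}(p)$ is a graph whose unit normal is within $Cr^{1/2}$ of $\nu_z$ and has universally bounded $C^{1/2}$ seminorm. The same is true of $Z\cap B_r(p)$, and $\nu_z$ is close to $e_n$. We conclude that over $B'_{r/4}(p')\cap B'_{c_0}$ the set $\bar F\cap U$ is a graph $\{x_n=g(x')+f(x')\}$, where
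\begin{equation}\label{f}
0\le f\le Cr^{3/2},\qquad|Df|\le Cr^{1/2},\qquad[Df]_{C^{1/2}}\le C,\qquad r=\dist(p',A).
\end{equation}

\emph{Conclusion.} Set $f=0$ on $A$, so that $\bar F\cap U$ is the graph of $g+f$ over $B'_{c_0}$. By the first bound in \eqref{f}, $f$ is differentiable with $Df=0$ at the points of $A$. Take $p',q'\in B'_{c_0}$ with $r=\dist(p',A)\ge\dist(q',A)$. Then
\[
|Df(p')-Df(q')|\le C|p'-q'|^{1/2},
\]
by the third bound in \eqref{f} if $|p'-q'|<r/4$, and by the second bound otherwise. Hence $g+f\in C^{1,1/2}(B'_{c_0})$.
\end{proof}

\end{document}
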